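\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.35in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the convexity of Whitham's highest wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with no computer assistance, of the theorem of
Enciso, G\'omez-Serrano and Vergara that the highest $2\pi$-periodic
traveling wave of the Whitham equation is convex between its crests and
has the expansion $\frac\mu2-\sqrt{\pi/8}\,|x|^{1/2}+O(|x|^{1+\eta})$.
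The argument also constructs the wave and shows that it is unique among
even highest waves that are monotone on a half period.
\end{abstract}

\maketitle

\section{Introduction}

The Whitham equation~\cite{Whitham} is the model for shallow water waves
\[
\partial_t\phi+\partial_x(L\phi+\phi^2)=0\,,\qquad
\widehat{Lf}(\xi):=m(\xi)\widehat f(\xi)\,,\qquad
m(\xi):=\Big(\frac{\tanh\xi}{\xi}\Big)^{1/2}.
\]
It couples the nonlinearity of the KdV equation with the exact phase speed
of linear gravity waves. A profile $\varphi$ travels with speed $\mu$ if
\begin{equation}\label{W}
L\varphi-\mu\varphi+\varphi^2=0\,.
\end{equation}
Whitham predicted~\cite[p.~479]{Whitham2} that such waves form a cusp when
their crest reaches the height $\mu/2$.

We work on $\TT:=\RR/2\pi\mathbb Z$. By a \emph{highest wave} we mean a
nonconstant solution $\varphi\in C(\TT)$ of~\eqref{W}, with speed
$\mu\le1$, that is even, nonincreasing on $[0,\pi]$, and satisfies
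$\varphi(0)=\mu/2$. The condition $\mu\leq1$ is only a normalization, in view
of the symmetry $(\varphi,\mu)\mapsto(\varphi+1-\mu,2-\mu)$. Ehrnstr\"om
and Wahl\'en~\cite{EW} found a highest wave at the end of a global
bifurcation curve and proved that its regularity is exactly~$C^{1/2}$.
They also proposed the following counterpart of the results on Stokes waves
of extreme form~\cite{AFT,PT}.

\begin{conjecture}[\cite{EW}]
The highest wave is convex between its crests, and
$\varphi(x)=\frac\mu2-\sqrt{\pi/8}\,|x|^{1/2}+o(|x|)$ as $x\to0$.
\end{conjecture}

For the period $2\pi$, a wave with these properties was obtained by Enciso,
G\'omez-Serrano and Vergara~\cite{EGV}. They perturb an approximate
solution with twenty terms. This requires inverting three operators
$I-T_i$ with $\|T_i\|=0.997\ldots$, and the estimates take about sixty hours
of interval arithmetic. Their method was later adapted to the fractional KdV
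equations by Dahne~\cite{Dahne}. By analytic means, Ehrnstr\"om, M\ae hlen
and Varholm~\cite{EMV} determined the leading term of any highest wave at
the crest, and Lien~\cite{Lien} did the same for all derivatives. These
local results give neither convexity on the whole period nor the remainder
$o(|x|)$, and to our knowledge the only available proof of either is the
computer-assisted one.

The purpose of this paper is to prove the theorem of~\cite{EGV} by hand, in
the following form.

\begin{theorem}\label{main}
There is exactly one $2\pi$-periodic highest wave $\varphi$. Its speed lies in
$(0,1)$. The wave belongs to $C^{1/2}(\TT)$, is even, strictly decreasing on
$[0,\pi]$ and strictly convex on $[0,2\pi]$, and there is $\eta>0$ such that
\begin{equation}\label{asymp}
\varphi(x)=\frac\mu2-\sqrt{\frac\pi8}\,|x|^{1/2}+O(|x|^{1+\eta})
\qquad\text{as }x\to0\,.
\end{equation}
\end{theorem}

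The uniqueness statement ensures that this is the wave of both~\cite{EW}
and~\cite{EGV}. We claim no priority for it, since a computer-assisted
approach to uniqueness has been presented in~\cite{GS}.

Let us describe the proof. As in~\cite{EGV,EMV}, we pass to the depth below
the crest, here $u=\sqrt{2\pi}\,(\frac\mu2-\varphi)$. It solves an
equation $u^2=\cL u$, where $\cL$ is linear and independent of~$\mu$, and
we want $u$ to be concave. Instead of trying to show that the map
$u\mapsto\sqrt{\cL u}$ preserves concavity, we force it to do so: Schauder's
theorem readily gives a nonzero solution of the relaxed equation
\[
u=\text{least concave majorant of }\sqrt{\cL u}\,.
\]
The true equation can then fail only on intervals where $u$ is affine. The main
point is that a maximum principle for $(u^2-\cL u)/x^2$ rules out such intervals.

For the expansion~\eqref{asymp}, we combine the equation with its
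derivative so as to write $\sqrt x\,u'(x)$, up to an error $O(x)$, as an
average of its own values. A second maximum principle yields the limit
at~$0$ and the rate. The role of the bound $0.997\ldots<1$ in~\cite{EGV} is
played here by the inequality $4/3<\pi/2$.

Apart from textbook results, the only fact we import is the
formula~\eqref{cosh} of Ehrnstr\"om and Wahl\'en for the kernel of~$L$. In
particular, no earlier result on solutions of~\eqref{W} is used. Several
ideas, however, have precedents. The positivity of $L$ on odd functions is
exploited in~\cite{EW}, and the use of sequences realizing the upper and
lower limits at the crest comes from~\cite{EMV}. Convex envelopes were used
to prove convexity for elliptic equations by Alvarez, Lasry and
Lions~\cite{ALL}. Schauder's theorem was applied to a nonlocal profile
equation, in a class defined by monotonicity and convexity, by Huang, Qin,
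Wang and Wei~\cite{HQWW}. Our uniqueness proof rests on Schur's test and is
in the spirit of Brezis and Oswald~\cite{BO}.

Section~\ref{S.kernel} contains the inequalities for the kernel. We solve
the relaxed equation in Section~\ref{S.relaxed}, and in
Section~\ref{S.convexity} we show that its solution is the unique solution
of the true equation. Section~\ref{S.cusp} treats the cusp and ends with the
proof of Theorem~\ref{main}. Two elementary bounds for the regular part of
the kernel are checked in Appendix~\ref{S.app}.

\section{Some lemmas about the Whitham kernel}\label{S.kernel}

We normalize the even, $2\pi$-periodic, integrable kernel $K$ by
\[
\sqrt{2\pi}\,Lf(x)=\int_{-\pi}^{\pi}K(x-y)f(y)\,dy\,.
\]
It is proved in~\cite[Sections 2 and 3]{EW} that
\begin{equation}\label{cosh}
K(x)=\int_0^\infty\cosh\big(s(\pi-x)\big)\,d\nu(s)\,,\qquad 0<x<2\pi\,,
\end{equation}
where $\nu$ has density $(2|\tan s|/(\pi s))^{1/2}/\sinh(\pi s)$ on the set
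$\{\tan s<0\}$ and vanishes elsewhere. Only the positivity of $\nu$ matters
to us. It shows that on $(0,2\pi)$ the function $K$ is smooth, positive,
strictly convex and symmetric about~$\pi$. In particular, $K$ is strictly
decreasing on $(0,\pi]$, so the symmetric kernel
\[
G(x,y):=K(x-y)-K(x+y)
\]
is positive for $x,y\in(0,\pi)$. Moreover, for $0\le t<x\le\pi$ and $j=0,1,2$,
\begin{equation}\label{mean}
(-1)^j\big[K^{(j)}(x+t)+K^{(j)}(x-t)\big]\ge2(-1)^jK^{(j)}(x)\,,
\end{equation}
because adding the two translates multiplies the nonnegative integrand of
$(-1)^jK^{(j)}(x)$ by $2\cosh(st)$.

The next lemma is read off from the Fourier series of $K$ in
Appendix~\ref{S.app}.

\begin{lemma}\label{L.r}
The even function $r(x):=K(x)-|x|^{-1/2}$ is smooth on $(-2\pi,2\pi)$. For
$0<t\le x\le\pi/2$,
\[
0\le r'(t)\le0.36\,x^{-3/2}\,,\qquad r''(x)\ge-0.18\,x^{-5/2}\,.
\]
\end{lemma}

Let $H(x):=\int_0^x(x-t)K(t)\,dt$, which is even and convex. The action of
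$L$ on concave functions will be expressed through
\begin{equation}\label{b}
b(x,y):=\int_0^x\!\!\int_0^yG(s,t)\,dt\,ds=2H(x)+2H(y)-H(x+y)-H(x-y)\,,
\end{equation}
where $x,y\in[0,\pi]$. Fix $C_0\ge1$ such that $2H(t)\le C_0t^{3/2}$ on
$[0,\pi]$. Since $H$ is convex,
\begin{equation}\label{bbound}
0\le b(x,y)\le2H(\min\{x,y\})\le C_0\sqrt x\,\min\{x,y\}\,.
\end{equation}
We also need to know how the operators
\[
D_1f:=f'-xf''\,,\qquad D_2f:=2f-2xf'+x^2f''
\]
act on $b$ as a function of~$x$.

\begin{lemma}\label{L.b}
Let $0<x<\pi$ and $0<y\le\pi$.
\begin{enumerate}
\item If $x\ge\pi/2$, then $b_{xx}<0$ for $y<x$ and $b_{xx}\le0$ for $y>x$.
\item If $x\le\pi/2$ and $y>x$, then
\[
D_1b\ge1.64\,x^{1/2}\,,\qquad D_2b\le-0.42\,x^{3/2}\,.
\]
\item If $x\le\pi/2$ and $y<x$, then
\[
D_1b\ge0.71\,x^{-3/2}y^2\,,\qquad
D_2b\le\tfrac{16}3y^{3/2}-2.85\,x^{-1/2}y^2\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
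(1) We have $b_{xx}=2K(x)-K(x+y)-K(x-y)$. For $y<x$ this is negative by
strict convexity. The function $y\mapsto K(y+x)+K(y-x)$ is convex on
$(x,2\pi-x)$ and symmetric about~$\pi$. Hence for $y>x$ it is at least
$2K(\pi-x)\ge2K(x)$.

(2) Since $K'$ increases on $(0,2\pi)$, Lemma~\ref{L.r} gives, for
$0<t\le x$,
\[
b_{xxx}(t,y)=2K'(t)+K'(y-t)-K'(y+t)\le2K'(t)\le-t^{-3/2}+0.72\,x^{-3/2}\,.
\]
Near $t=0$, the function $b(t,y)$ is the sum of $\frac83t^{3/2}$ and a smooth
even function vanishing at~$0$, so $D_1b$ and $D_2b$ tend to zero there.
From $(D_1f)'=-xf'''$ and $(D_2f)'=x^2f'''$ we obtain
\begin{align*}
D_1b&=-\int_0^xt\,b_{xxx}(t,y)\,dt\ge(2-0.36)\,x^{1/2}\,,\\
D_2b&=\int_0^xt^2\,b_{xxx}(t,y)\,dt\le\big(-\tfrac23+0.24\big)\,x^{3/2}\,.
\end{align*}

(3) In this range, Taylor's formula gives
\begin{equation}\label{bnear}
b(x,y)=2H(y)-\int_0^y(y-t)\big[K(x+t)+K(x-t)\big]\,dt\,.
\end{equation}
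Applying $D_1$ and $D_2$ and using~\eqref{mean}, we find
\begin{align*}
D_1b&\ge y^2\big[-K'(x)+xK''(x)\big]\,,\\
D_2b&\le4\int_0^y(y-t)\big[K(t)-K(x)\big]\,dt-y^2\big[-2xK'(x)+x^2K''(x)\big]\,.
\end{align*}
By Lemma~\ref{L.r},
\[
-K'(x)\ge0.14\,x^{-3/2}\,,\quad K''(x)\ge0.57\,x^{-5/2}\,,\quad
K(t)-K(x)\le t^{-1/2}-x^{-1/2}\,.
\]
The last inequality bounds the integral term by
$\frac{16}3y^{3/2}-2x^{-1/2}y^2$, and the claim follows.
\end{proof}

\section{Solution of the relaxed equation}\label{S.relaxed}

Let $\cM$ be the set of continuous nondecreasing functions on $[0,\pi]$ that
vanish at~$0$, and let $\cC\subset\cM$ consist of the concave ones. We
identify these functions with their even $2\pi$-periodic extensions and set
\[
\cL u(x):=\sqrt{2\pi}\,\big(Lu(x)-Lu(0)\big)\,.
\]

\begin{prop}\label{P.red}
The formula $u=\sqrt{2\pi}\,(\frac\mu2-\varphi)$ defines a bijection between
the highest waves and the nonzero solutions $u\in\cM$ of
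\begin{equation}\label{red}
u^2=\cL u\,.
\end{equation}
Every highest wave has speed $\mu\in(0,1)$.
\end{prop}

\begin{proof}
In terms of $\psi:=\frac\mu2-\varphi$, equation~\eqref{W} reads
$\psi^2=L\psi-\frac14\mu(2-\mu)$. When $\psi(0)=0$, this is equivalent
to~\eqref{red} together with $\mu(2-\mu)=4L\psi(0)$. Now let
$u=\sqrt{2\pi}\,\psi\in\cM$ be a nonzero solution of~\eqref{red}. Then
$L\psi(0)>0$ because $K>0$. Averaging~\eqref{red} over $\TT$ and using
$m(0)=1$, we see that $L\psi(0)$ is the mean of $\psi-\psi^2$, which is less
than~$\frac14$. Hence exactly one $\mu\le1$ satisfies
$\mu(2-\mu)=4L\psi(0)$, and it lies in $(0,1)$.
\end{proof}

For $u\in\cM$, the distributional derivative of $K*u$ is the integrable
function $K*du$, and the measure $du$ is odd. Therefore
\begin{equation}\label{LG}
\cL u(x)=\int_0^x\!\!\int_0^\pi G(s,y)\,du(y)\,ds\,.
\end{equation}
Thus $\cL u$ belongs to $\cM$ and is absolutely continuous. The same holds for
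$\sqrt{\cL u}$, which is continuous, monotone, and locally absolutely
continuous where it is positive.

If $u\in\cC$, its right derivative can be written as $u'(x)=q((x,\pi])$ for
a nonnegative measure $q$ on $(0,\pi]$. Namely, $q$ is $-u''$ on $(0,\pi)$
plus an atom of mass $u'(\pi^-)$ at~$\pi$. By Tonelli's theorem,
\begin{equation}\label{q}
u(x)=\int\min\{x,y\}\,dq(y)\,,\qquad \cL u(x)=\int b(x,y)\,dq(y)\,.
\end{equation}

Let $Tu$ denote the least concave majorant of $\sqrt{\cL u}$ on $[0,\pi]$,
and put
\[
\cC_0:=\{u\in\cC:\ u(x)\le C_0\sqrt x\ \text{ on }[0,\pi]\}\,.
\]
By concavity, every $u\in\cC_0$ satisfies
\begin{equation}\label{holder}
|u(x)-u(y)|\le u(|x-y|)\le C_0|x-y|^{1/2}\,,\qquad
u'(x)\le\frac{u(x)}x\le\frac{C_0}{\sqrt x}\,.
\end{equation}
In particular, $\cC_0$ is a compact convex subset of $C([0,\pi])$.

\begin{prop}\label{P.fixed}
There is a nonzero $u\in\cC_0$ such that $Tu=u$.
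\end{prop}

\begin{proof}
Take $u\in\cC_0$ and write $f:=\sqrt{\cL u}$. By~\eqref{bbound}
and~\eqref{q}, $f(x)^2\le C_0\sqrt x\,u(x)\le C_0^2x$. Hence
\begin{equation}\label{sandwich}
f(x)\le Tu(x)\le\min\{C_0\sqrt x,f(\pi)\}\,.
\end{equation}
It follows that $Tu\in\cC_0$ and that $Tu=f$ at $0$ and at~$\pi$. The map
$T:\cC_0\to\cC_0$ is continuous, since $\cL$ is bounded in the uniform norm and
passing to concave majorants does not increase uniform distances.

To stay away from the fixed point $0$, we use the continuous linear functional
\[
J(u):=-\int_0^\pi u(x)\cos x\,dx=\int_0^\pi\sin x\,du(x)\,,
\]
which is positive on $\cM\setminus\{0\}$. We claim that $J(f)\le2J(Tu)$. Indeed,
$f'=(Tu)'$ almost everywhere on $\{Tu=f\}$. On each component $I$ of
$\{Tu>f\}$, the majorant $Tu$ is affine and has the same increment as~$f$.
As the sine is concave and nonnegative on $I$, its supremum there is at most
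twice its average. Thus $\int_I\sin x\,df\le2\int_I\sin x\,d(Tu)$, which proves
the claim. Since $\sqrt{2\pi}\,m(1)>2$, we deduce
\begin{equation}\label{J}
2J(u)\le J(\cL u)=J(f^2)\le2f(\pi)J(f)\le4\,Tu(\pi)\,J(Tu)\,.
\end{equation}

Let $\delta>0$ be the minimum of $J$ on the compact set
$\{u\in\cC_0:u(\pi)\ge\frac12\}$, which contains $\sqrt x$. The set
$X:=\{u\in\cC_0:J(u)\ge\delta\}$ is nonempty, compact and convex. Let $u\in X$.
If $Tu(\pi)\ge\frac12$, then $Tu\in X$ by the choice of~$\delta$. Otherwise
$J(Tu)\ge J(u)\geq\delta$ by~\eqref{J}. So $T$ maps $X$ into itself, and
Schauder's theorem provides a fixed point.
\end{proof}

\section{Convexity}\label{S.convexity}

The following maximum principle is the heart of the proof.

\begin{lemma}\label{L.key}
Let $u\in\cC$ be nonzero and set $R:=u^2-\cL u$. There is no interval
$[\alpha,\beta]\subset[0,\pi]$, with $\alpha<\beta$, on which $u$ is affine,
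$R\ge0$, and $R(\alpha)=R(\beta)=0$.
\end{lemma}

\begin{proof}
Suppose that there is one. The measure $q$ in~\eqref{q} vanishes on
$(\alpha,\beta)$, and there
\[
u(x)=c+wx\,,\qquad c:=\int_{(0,\alpha]}y\,dq(y)\,,\qquad w:=q([\beta,\pi])\,.
\]
The numbers $c,w\geq0$ are not both zero. We must have $\alpha>0$, for
otherwise $c=0$ and $R(x)=-\frac83wx^{3/2}+O(x^2)$ would be negative
near~$0$.

For $x$ in a compact subset of $(\alpha,\beta)$ and $y\notin(\alpha,\beta)$,
the $x$-derivatives of $b$ are $O(y^2)$ by~\eqref{b} and~\eqref{bnear}. As
$\int y\,dq=u(\pi)$ is finite, $R$ is smooth on $(\alpha,\beta)$ and we may
differentiate under the integral sign. By Lemma~\ref{L.b}(1),
\begin{equation}\label{Rconvex}
R''=2w^2-\int b_{xx}\,dq>0\qquad\text{on }(\alpha,\beta)\cap[\pi/2,\pi)\,.
\end{equation}

The function $R(x)/x^2$ is nonnegative on $[\alpha,\beta]$ and vanishes at the
endpoints, so it has a maximum at an interior point~$x$, which we fix. At this
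point
\[
xR'=2R\ge0\,,\qquad xR''-R'\le0\,.
\]
If $x\ge\pi/2$, then~\eqref{Rconvex} would give $R(\beta)>0$. Hence $x<\pi/2$.
Moreover, $D_1R\ge0$ and $D_2R=-xD_1R\le0$ at~$x$. Since $D_1(u^2)=2cw$ and
$D_2(u^2)=2c^2$, this means that
\[
\int D_1b\,dq\le2cw\,,\qquad 2c^2\le\int D_2b\,dq\,.
\]
Introduce the rescaled quantities
\[
\gamma:=x^{-1/2}c\,,\qquad\omega:=x^{1/2}w\,,\qquad
M:=x^{-3/2}\int_{(0,\alpha]}y^2\,dq(y)\,.
\]
The Cauchy--Schwarz inequality gives
$\int_{(0,\alpha]}y^{3/2}\,dq\le x\sqrt{\gamma M}$. Parts (2) and (3) of
Lemma~\ref{L.b} therefore yield
\begin{align}
0.71\,M&\le2(\gamma-0.82)\,\omega\,,\label{I}\\
2\gamma^2+2.85\,M+0.42\,\omega&\le\tfrac{16}3\sqrt{\gamma M}\,.\label{II}
\end{align}

These two inequalities are incompatible. Indeed, $M>0$ by~\eqref{II}, because
$\gamma$ and $\omega$ are not both zero. Then~\eqref{I} shows that
$\tau:=\gamma-0.82$ is positive and that $0.42\,\omega\ge0.149\,M/\tau$. With
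$A:=2.85+0.149/\tau$, we infer from~\eqref{II} that
\[
2\gamma\sqrt{2AM}\le2\gamma^2+AM\le\tfrac{16}3\sqrt{\gamma M}\,,
\]
so $\gamma A\le32/9<3.6$. On the other hand, by Cauchy--Schwarz,
\begin{align*}
\gamma A=(0.82+\tau)\Big(2.85+\frac{0.149}\tau\Big)
&\ge\big(\sqrt{0.82\cdot2.85}+\sqrt{0.149}\big)^2\\
&>(1.52+0.38)^2=3.61\,.\qedhere
\end{align*}
\end{proof}

From now on, $u$ denotes the fixed point given by Proposition~\ref{P.fixed}.

\begin{prop}\label{P.concave}
The function $u$ solves~\eqref{red}, and it is strictly concave and strictly
increasing on $[0,\pi]$.
\end{prop}

\begin{proof}
Since $u=Tu$, the function $R=u^2-\cL u$ is nonnegative and vanishes at $0$
and~$\pi$, by~\eqref{sandwich}. Furthermore, $u$ is affine on each component of
$\{R>0\}$. By Lemma~\ref{L.key} there are no such components, so $R\equiv0$.
A second application of the lemma shows that $u$ is not affine on any
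interval. As $u$ is concave and nondecreasing, the claim follows.
\end{proof}

The existence of one concave solution is enough to exclude all other monotone
solutions.

\begin{prop}\label{P.unique}
If $\tilde u\in\cM$ is a nonzero solution of~\eqref{red}, then $\tilde u=u$.
\end{prop}

\begin{proof}
By~\eqref{LG}, $\tilde u=\sqrt{\cL\tilde u}$ is absolutely continuous and
\begin{equation}\label{diff}
2\tilde u(x)\tilde u'(x)=\int_0^\pi G(x,y)\,\tilde u'(y)\,dy>0
\end{equation}
for almost every $x\in(0,\pi)$. The same holds for~$u$. With all integrals taken over
$(0,\pi)$, the symmetry of $G$ gives
\begin{equation}\label{U1}
\int2\tilde u\tilde u'u'=\iint G(x,y)\,u'(x)\,\tilde u'(y)\,dx\,dy
=\int2uu'\tilde u'\,.
\end{equation}
Next, use $2u'(x)u'(y)\le\theta\,u'(x)^2+\theta^{-1}u'(y)^2$ with
$\theta=\tilde u'(y)/\tilde u'(x)$ to get
\begin{equation}\label{U2}
\begin{split}
\int2u\,(u')^2&=\iint G(x,y)\,u'(x)\,u'(y)\,dx\,dy\\
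&\le\iint G(x,y)\,u'(x)^2\,\frac{\tilde u'(y)}{\tilde u'(x)}\,dx\,dy
=\int2\tilde u\,(u')^2\,.
\end{split}
\end{equation}
The left-hand sides of~\eqref{U1} and~\eqref{U2} are finite, because $uu'$ is
bounded by~\eqref{holder}. Let $q$ be the measure associated with~$u$. By
Tonelli's theorem, $\int f'u'=\int f\,dq$ for every absolutely continuous
$f\in\cM$. The sum of~\eqref{U1} and~\eqref{U2} thus reads
\[
\int(u^2+\tilde u^2)\,dq\le\int2u\tilde u\,dq\,,
\]
so $\int(u-\tilde u)^2\,dq=0$. Since $u$ is strictly concave, $q$ charges every
subinterval of $(0,\pi)$, and $\tilde u=u$ by continuity.
\end{proof}

\section{Analysis of the cusp}\label{S.cusp}

The functions $K$ and $u'$ are integrable on $\TT$, and away from~$0$ the former
is smooth and the latter is bounded. Hence $K*u'$ is continuous on $(0,\pi)$. It
follows that $u\in C^1((0,\pi))$ and that $u$ satisfies~\eqref{diff} at every
point of this interval. Set
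\[
v(x):=\frac{u(x)}{\sqrt x}\,,\qquad\rho(x):=2\sqrt x\,u'(x)\qquad(0<x<\pi)\,,
\]
and $\rho:=0$ on $[\pi,\infty)$. Both functions are bounded,
by~\eqref{holder}.

The singular part of $G$ is $G_0(x,y):=|x-y|^{-1/2}-(x+y)^{-1/2}$. Since $r$ is
even and smooth, $G=G_0+O(x)$ uniformly for $x\le1$ and $y\le\pi$. Define
\[
g(t):=G_0(1,t)\,,\qquad g_1(t):=\int_0^1G_0(s,t)\,ds\,,\qquad
d\sigma(t):=\frac{dt}{2\sqrt t}\,.
\]
We substitute $y=xt$ in the identity $u(x)=\int_0^xu'(y)\,dy$,
in~\eqref{diff} and in~\eqref{LG}. For $0<x\le1$ this gives
\begin{align}
v(x)&=\int_0^1\rho(xt)\,d\sigma(t)\,,\label{E0}\\
v(x)\rho(x)&=\int_0^\infty g(t)\,\rho(xt)\,d\sigma(t)+O(x)\,,\label{E1}\\
v(x)^2&=\int_0^\infty g_1(t)\,\rho(xt)\,d\sigma(t)+O(x)\,.\label{E2}
\end{align}
With $h:=g-g_1+\frac43\one_{(0,1)}$, the three equations combine into
\begin{equation}\label{E3}
v(x)\rho(x)-\big(v(x)-\tfrac43\big)v(x)
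=\int_0^\infty h(t)\,\rho(xt)\,d\sigma(t)+O(x)\,.
\end{equation}

\begin{lemma}\label{L.h}
The functions $g$ and $h$ are nonnegative. The moment
$\lambda(p):=\int_0^\infty t^pg\,d\sigma$ is finite and continuous for
$0\le p<1$, and
\[
\lambda(0)=\frac\pi2\,,\qquad\lambda(\tfrac12)=2\,,\qquad
\int_0^\infty t^pg_1\,d\sigma=\frac{\lambda(p)}{1+p}\,.
\]
In particular, $\int_0^\infty h\,d\sigma=\frac43$.
\end{lemma}

\begin{proof}
Clearly $g\ge0$. If $t>1$, then $G_0(s,t)$ increases with $s\in(0,1)$, so
$g_1(t)\le g(t)$. If $t<1$, put $d:=\sqrt{1+t}-\sqrt{1-t}\ge t$. Then
$g(t)=d/\sqrt{1-t^2}\ge t$ and $g_1(t)=4\sqrt t-2d$, whence
$g_1(t)-g(t)\le4\sqrt t-3t\le\frac43$. Thus $h\ge0$.

The finiteness and continuity of $\lambda$ follow from $g(t)=O(t^{-3/2})$ as
$t\to\infty$. For $S>1$,
\begin{align*}
\int_0^Sg\,d\sigma&=\frac\pi2+\operatorname{arcosh}\sqrt S-\operatorname{arsinh}\sqrt S\,,\\
\int_0^St^{1/2}g\,d\sigma&=2+\sqrt{S-1}-\sqrt{S+1}\,,
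\end{align*}
and we let $S\to\infty$. Finally,
$\int_0^\infty t^pG_0(s,t)\,d\sigma(t)=\lambda(p)s^p$ by scaling, and we
integrate this over $s\in(0,1)$.
\end{proof}

We first identify the leading term. The result is known from~\cite{EMV}, but
concavity and~\eqref{E3} allow a short direct proof.

\begin{lemma}\label{L.limit}
Both $\rho(x)$ and $v(x)$ tend to $\pi/2$ as $x\to0$.
\end{lemma}

\begin{proof}
Let $\ell_-$ and $\ell_+$ be the lower and upper limits of $\rho$ at~$0$. We
begin by checking that $\ell_->0$. As $u'$ is positive and decreasing,
\eqref{diff} implies
\[
2u(x)\ge\int_0^xG(x,y)\,dy=(4-2\sqrt2)\sqrt x+O(x^2)\,,
\]
so $u(x)\ge\frac12\sqrt x$ for small~$x$. With $n:=4C_0$, concavity then gives
$n^2x\,u'(x)\ge u(n^2x)-u(x)\ge C_0\sqrt x$ for small $x$, as required.

Choose sequences tending to $0$ along which $\rho\to\ell_\pm$ and $v$ converges,
say to~$v_\pm$. By Lemma~\ref{L.h} and the boundedness of $\rho$, Fatou's lemma
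applies to~\eqref{E1} and~\eqref{E3} in both directions. It yields
\begin{align*}
v_-\ell_-&\ge\tfrac\pi2\ell_-\,,&\big(v_--\tfrac43\big)(\ell_--v_-)&\ge0\,,\\
v_+\ell_+&\le\tfrac\pi2\ell_+\,,&\big(v_+-\tfrac43\big)(\ell_+-v_+)&\le0\,.
\end{align*}
Since $\frac\pi2>\frac43$, the first line gives $\ell_-\ge v_-\ge\frac\pi2$.
Now~\eqref{E0} shows that $v_+\ge\ell_->\frac43$, so the second line gives
$\ell_+\le v_+\le\frac\pi2$. Hence $\rho\to\frac\pi2$, and $v\to\frac\pi2$
by~\eqref{E0}.
\end{proof}

\begin{prop}\label{P.rate}
There is $p>\frac12$ such that $\rho(x)=\frac\pi2+O(x^p)$ as $x\to0$.
\end{prop}

\begin{proof}
Consider the kernel
\[
N_x:=h+\big(v(x)-\tfrac43\big)\one_{(0,1)}=g-g_1+v(x)\one_{(0,1)}\,.
\]
By Lemmas~\ref{L.h} and~\ref{L.limit}, it is nonnegative for small $x$, and for
$0\le p<1$,
\begin{equation}\label{moments}
\int_0^\infty t^pN_x\,d\sigma
=v(x)-p\Big(\frac{2v(x)}{1+2p}-\frac{\lambda(p)}{1+p}\Big)\,.
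\end{equation}
When $p=\frac12$ and $v(x)$ is replaced by its limit, the expression in parentheses equals
$\frac\pi2-\frac43>0$. We can therefore fix $p\in(\frac12,1)$, $\varepsilon>0$ and
$x_0\in(0,1)$ such that, for $0<x\le x_0$,
\[
N_x\ge0\,,\qquad\int_0^\infty N_x\,d\sigma=v(x)\,,\qquad
\int_0^\infty t^pN_x\,d\sigma\le v(x)-\varepsilon\,.
\]
By~\eqref{E0} and~\eqref{E3},
$v(x)\rho(x)=\int_0^\infty N_x(t)\rho(xt)\,d\sigma(t)+O(x)$. Hence the bounded
function $E:=|\rho-\frac\pi2|$ satisfies, for some constant $C_1$,
\[
v(x)E(x)\le\int_0^\infty N_x(t)E(xt)\,d\sigma(t)+C_1x\,,\qquad0<x\le x_0\,.
\]
Take $B>C_1/\varepsilon$ so large that $F(x):=E(x)-Bx^p$ is negative on
$[x_0,\infty)$. The function $F$ is continuous on $(0,x_0]$ and tends to zero
at the origin. If it were positive somewhere, it would attain its maximum over
$(0,\infty)$ at some $x\in(0,x_0)$, and there
\[
v(x)F(x)\le\int_0^\infty N_x(t)F(xt)\,d\sigma(t)-B\varepsilon x^p+C_1x
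<v(x)F(x)\,.
\]
This is absurd, so $E(x)\le Bx^p$ for all $x>0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
By Propositions~\ref{P.red}, \ref{P.concave} and~\ref{P.unique}, there is exactly
one highest wave, namely $\varphi=\frac\mu2-u/\sqrt{2\pi}$, and
$\mu\in(0,1)$. It belongs to $C^{1/2}(\TT)$ by~\eqref{holder}. The function $u$ is
strictly increasing and strictly concave on $[0,\pi]$, and it is symmetric
about~$\pi$, so it is strictly concave on $[0,2\pi]$. This gives the
monotonicity and convexity of~$\varphi$. Finally, Proposition~\ref{P.rate} shows
that
\[
u(x)=\int_0^x\frac{\rho(y)}{2\sqrt y}\,dy=\frac\pi2\sqrt x+O(x^{p+1/2})
\qquad\text{as }x\to0^+\,,
\]
which is~\eqref{asymp} with $\eta=p-\frac12>0$.
\end{proof}

\appendix
\section{The regular part of the kernel}\label{S.app}

\begin{proof}[Proof of Lemma~\ref{L.r}]
For $|x|<2\pi$, let
\[
r_1(x):=\sum_{j=1}^\infty\big[(2\pi j-x)^{-1/2}+(2\pi j+x)^{-1/2}-2(2\pi j)^{-1/2}\big]\,.
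\]
This function is smooth, even and convex. The sum $|x|^{-1/2}+r_1(x)$ is the
periodization of $|x|^{-1/2}$ with a divergent constant removed. Its integral
against $\cos nx$ over a period is therefore
$\int_\RR|x|^{-1/2}\cos nx\,dx=\sqrt{2\pi/n}$ for $n\ge1$. The corresponding
integral of $K$ is $\sqrt{2\pi}\,m(n)$. Consequently, $r=r_1+r_2+\text{const}$,
where
\[
r_2(x):=-\sqrt{\frac2\pi}\sum_{n=1}^\infty\frac{\theta_n}{\sqrt n}\cos nx\,,
\qquad\theta_n:=1-\sqrt{\tanh n}\,.
\]
From $\tanh n\ge(1-e^{-2n})^2$ we get $0<\theta_n\le e^{-2n}$, so $r$ is smooth.
For $n\ge2$, the ratio of consecutive terms is less than $\frac16$ for the sequence
$n^{1/2}e^{-2n}$ and less than $\frac14$ for $n^{3/2}e^{-2n}$. Hence
\[
\sum_{n\ge1}n^{1/2}\theta_n\le e^{-2}+\tfrac65\sqrt2\,e^{-4}<0.167\,,\qquad
\sum_{n\ge2}n^{3/2}\theta_n\le\tfrac43\sqrt8\,e^{-4}<0.07\,.
\]
Also $\theta_1>0.1$, since $\tanh1<0.81$.

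Let $0<t\le x\le\pi/2$. The series
\[
r_1'(t)=\tfrac12\big[(2\pi-t)^{-3/2}-(2\pi+t)^{-3/2}+(4\pi-t)^{-3/2}-\cdots\big]
\]
is alternating with decreasing terms, so $0\le r_1'(t)\le\frac12(3\pi/2)^{-3/2}$.
Using $|\sin nt|\le n\sin t$ for the lower bound, we have
\[
0\le\sqrt{2/\pi}\,(\theta_1-0.07)\sin t\le r_2'(t)\le0.167\sqrt{2/\pi}\,.
\]
It follows that
\[
0\le x^{3/2}r'(t)\le\tfrac12\,3^{-3/2}+\tfrac\pi2\cdot0.167<0.097+0.263=0.36\,.
\]
Finally, $r_1''\ge0$, and the term $n=1$ of $r_2''(x)$ is nonnegative because
$\cos x\ge0$. Thus
\[
x^{5/2}r''(x)\ge-\tfrac{\pi^2}4\cdot0.07>-0.18\,.\qedhere
\]
\end{proof}

\end{document}
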